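# Sorting partial isometries: a short proof of the classification of limits of nest algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopenwasser and Power classified the algebraic limits of order conserving, and of order preserving, systems of finite dimensional nest algebras. We give a short, self-contained proof. It rests on the observation that an order conserving partial isometry is minimal, among those with the same initial and final projections, for a preorder that every embedding respects. The same observation shows that their extra scale can be dropped from the invariant. It also extends the classification to norm-closed limits and to all locally order conserving systems.

## 1. Introduction

### Definitions

The notions below are those of [HP].

A *nest algebra* is an algebra $A=\sum_{s\le t}q_sMq_t$, where $M=M_A=B(H)$, $\dim H<\infty$, and the *atoms* $q_1,\dots,q_l$ are nonzero projections with sum $1$. Its *nest* consists of the projections $N_t=q_1+\dots+q_t$, $0\le t\le l$. Put $D_A=A\cap A^*$ and $M_{st}=q_sMq_t$. Matrix units $e_{ij}$ refer to a basis of $H$ obtained by listing orthonormal bases of the atoms in order. Products involving subspaces, such as $AxA$, denote linear spans.

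An *embedding* $\phi:A\to B$ is a nonzero $*$-homomorphism $M_A\to M_B$ with $\phi(A)\subseteq B$, and hence $\phi(D_A)\subseteq D_B$. It need not be unital. *Inner conjugacy* means conjugacy by a unitary of $D_B$.

The *support* of $x\in M$ is $\{(s,t):q_sxq_t\ne0\}$. We call $x$

- a *staircase* if its support contains no points $(s,t),(s',t')$ with $s<s'$ and $t>t'$;
- a *strict staircase* if $s\le s'\iff t\le t'$ for all points $(s,t),(s',t')$ of its support.

A partial isometry $v$ is *regular* if every $q_svq_t$ is a partial isometry. Equivalently, $v$ sends some orthonormal basis of its initial space, with each vector lying in an atom, to vectors lying in atoms. Its *class* is the matrix $[v]=(\operatorname{rank}q_svq_t)_{s,t}$. A regular partial isometry of $A$ is *order conserving* (oc) if it is a staircase, and *order preserving* (op) if it is a strict staircase.

An embedding has *type* oc (respectively op) if it preserves oc (respectively op) partial isometries. It has type loc (respectively lop) if it sends the rank one regular partial isometries of $A$ to oc (respectively op) ones. Each of the four types implies loc.

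The *dimension distribution group* $G(A)$ is the group of upper triangular integer $l\times l$ matrices. It carries the following structure.

- The diagonal matrices form the subgroup $K_0(A)$.
- Row and column sums give maps $\pi_r,\pi_c:G(A)\to K_0(A)$, with $\pi_r[v]=[vv^*]$ and $\pi_c[v]=[v^*v]$.
- The finite sets $\Sigma,\Sigma_{\rm oc},\Sigma_{\rm op}$ consist of the classes of the regular, oc and op partial isometries of $A$. The usual scale of $K_0(A)$ is $\pi_r\Sigma$.

A *morphism* $G(A)\to G(B)$ is a nonzero homomorphism that commutes with $\pi_r,\pi_c$ and maps $\Sigma$ into $\Sigma$. Its type is defined as for embeddings, using classes.

Suppose an embedding $\phi$ sends the rank one regular partial isometries of $A$ to regular ones. By additivity it preserves all regular partial isometries of $A$, and it induces a morphism $\phi_*[v]=[\phi(v)]$. Since a class determines a support, $\phi$ has a given type exactly when $\phi_*$ does.

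A *$\tau$-system* $\mathcal A$ is a sequence $A_1\to A_2\to\cdots$ of nest algebras in which all the maps $A_k\to A_n$ are embeddings of type $\tau$. Its algebraic limit is $A_\infty=\bigcup A_k$, inside the C\*-algebra $\overline{\bigcup M_{A_k}}$. An isomorphism of such limits, or of their closures, is *star extendible* if it extends to a $*$-isomorphism of these C\*-algebras.

The invariant $\operatorname{Inv}(\mathcal A)$ is the direct limit of the structures $(G(A_k),K_0,\Sigma,\pi_r,\pi_c)$. For a $\tau$-system with $\tau\in\{\mathrm{oc},\mathrm{op}\}$, the extra scale $\Sigma_\tau(\mathcal A)$ is the union of the images of the sets $\Sigma_\tau(A_k)$.

Given two systems, $B_1,B_2,\dots$ will denote a sequence whose odd terms form a subsequence of $\mathcal A$ and whose even terms form a subsequence of $\mathcal A'$. The connecting maps are written $\beta_j:B_j\to B_{j+2}$. An *intertwining* is a sequence of embeddings $\phi_j:B_j\to B_{j+1}$ with $\phi_{j+1}\phi_j=\beta_j$.

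### Results

**Theorem A** (Hopenwasser–Power [HP, Theorems 4.4, 5.7, 5.8, 5.10, 5.11]). *Let $\tau\in\{\mathrm{oc},\mathrm{op}\}$ and let $\mathcal A,\mathcal A'$ be $\tau$-systems. The following are equivalent.*

1. *$A_\infty$ and $A'_\infty$ are star extendibly isomorphic.*
2. *There is an intertwining by embeddings of type $\tau$.*
3. *There is an isomorphism $\operatorname{Inv}(\mathcal A)\to\operatorname{Inv}(\mathcal A')$ carrying $\Sigma_\tau(\mathcal A)$ onto $\Sigma_\tau(\mathcal A')$.*

*Every isomorphism as in 1 or 3 is induced by an intertwining as in 2.*

The only earlier proof I know is the original one. It has five steps:

- locally regular embeddings split into multiplicity one summands [HP, Theorem 2.4];
- isomorphisms of the limits come from embeddings that split in this way [HP, Lemma 4.2, Theorem 4.3];
- triple compositions of these embeddings have type $\tau$, by a long case analysis of how the summands fuse blocks [HP, Lemma 4.5];
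- loc embeddings are determined by $K_0$, by inductively removing summands [HP, Theorem 3.2];
- loc morphisms lift, by a double induction [HP, Theorem 5.2, Lemma 5.3].

The new ingredient here is the minimality property in Lemma 2. It can be transported along arbitrary embeddings, so the first two steps are not needed and the third takes a few lines in the oc case. A short bimodule argument handles the op case, again for arbitrary embeddings. The last two steps both follow from one explicit formula. The whole proof is in Sections 2–4 and uses only linear algebra.

Section 5, which is not needed for Theorem A, proves a stronger result.

**Theorem B.** *For loc-systems $\mathcal A,\mathcal A'$ the following are equivalent.*

1. *The closures $\overline{A_\infty}$ and $\overline{A'_\infty}$ are star extendibly isomorphic.*
2. *$A_\infty$ and $A'_\infty$ are star extendibly isomorphic.*
3. *There is an intertwining by loc embeddings.*
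4. *$\operatorname{Inv}(\mathcal A)\cong\operatorname{Inv}(\mathcal A')$.*

*Every isomorphism in 4 is induced by an intertwining as in 3. If both systems have type $\tau\in\{\mathrm{oc},\mathrm{op}\}$, it automatically preserves $\Sigma_\tau$.*

For op systems, the equivalence of 1 and 2 follows from work of Donsig [Do]. The norm-closed oc classification was anticipated, but left open, in [HP, §5.2]. The invariant is due to Power [P2]. For triangular systems it is a dual form of the spectrum, which was already known to be complete [P1]. To my knowledge Theorem B is new in this generality.

Several ideas below have precedents. Matching two sorted lists is the Hoeffding–Fréchet monotone coupling. For triangular algebras and embeddings that send matrix units to sums of matrix units, formula (4) appears in [DH, Lemma 2]. Describing nest algebra bimodules by vanishing corners goes back to [EP]. The intertwining argument is Elliott's [E].

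## 2. Staircases

Fix a nest algebra $A$, and let $L,N$ range over its nest. Directly from the definition,

$$x\text{ is a staircase}\iff\text{for all }L,N,\quad L^\perp xN=0\ \text{ or }\ N^\perp x^*L=0. \tag{1}$$

An *arrow* $v:p\to p'$ is a partial isometry $v\in M$ whose *ends* $p=v^*v$ and $p'=vv^*$ lie in $D_A$. It need not be regular or belong to $A$. Every embedding sends arrows to arrows. Since $D_A$ commutes with the nest,

$$L^\perp vN=0\iff vNv^*\le Lp',\qquad N^\perp v^*L=0\iff Lp'\le vNv^*. \tag{2}$$

A *sorted basis* for a projection $p\in D_A$ is an ordered orthonormal basis of $pH$ in which every $NpH$ is spanned by an initial segment. In other words, it lists bases of $q_1pH,q_2pH,\dots$ in order. The atom containing its $a$-th vector depends only on $a$ and $[p]$.

**Lemma 1.** *An arrow $v:p\to p'$ is a staircase if and only if it carries some sorted basis for $p$, in order, to a sorted basis for $p'$. Consequently, staircase arrows exist between any two projections of $D_A$ of equal rank, they are regular, and their class is determined by $[p]$ and $[p']$.*

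*Proof.* By (1) and (2), $v$ is a staircase exactly when the two chains $\{vNv^*\}$ and $\{Lp'\}$ together form a chain. This holds exactly when $p'H$ has an orthonormal basis $(\eta_a)$ in which the ranges of all these projections are spanned by initial segments. That condition says that $(\eta_a)$ is sorted for $p'$ and $(v^*\eta_a)$ is sorted for $p$. ∎

For $x,y\in M$ define

$$x\preceq y\iff x\in AyA\ \text{ and }\ x^*\in Ay^*A.$$

Every embedding plainly preserves $\preceq$.

**Lemma 2.**

(a) *If $x\preceq y$ and $y$ is a staircase, then $x$ is a staircase.*

(b) *If $u,w:p\to p'$ are arrows and $u$ is a staircase, then $u\preceq w$. In particular, if $w\in A$ then $u\in A$.*

*Proof.* (a) Each set $\{x:L^\perp xN=0\}$ is an $A$-bimodule. Apply (1).

(b) The projections $uNu^*$ and $Lp'$ are comparable, so (2) gives

$$L^\perp uN\ne0\ \Longrightarrow\ \operatorname{rank}Np>\operatorname{rank}Lp'\ \Longrightarrow\ L^\perp wN\neq0. \tag{3}$$

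Let $(s,t)$ be in the support of $u$, and take $L=N_{s-1}$, $N=N_t$. By (3), the support of $w$ contains a point $(s',t')$ with $s'\ge s$ and $t'\le t$. Hence
$$M_{st}=M_{ss'}\,w\,M_{t't}\subseteq AwA.$$
Thus $u\in AwA$. The same argument applies to $u^*$ and $w^*$. ∎

## 3. Embeddings

Let $A$ act on a space of dimension $n$. Given orthogonal projections $p_1,\dots,p_n\in D_B$ of equal rank, choose a sorted basis $(\xi^i_a)_a$ for each $p_i$ and put

$$\phi(e_{ij})=\sum_a\xi^i_a(\xi^j_a)^*. \tag{4}$$

This defines a $*$-homomorphism $M_A\to M_B$ for which each $\phi(e_{ij}):p_j\to p_i$ is a staircase arrow.

**Lemma 3.**

(a) *Every loc embedding has the form (4), and so is a direct sum of multiplicity one embeddings. Two loc embeddings that agree on $K_0$ are inner conjugate.*

(b) *For every morphism $\gamma:G(A)\to G(B)$ there is a loc embedding $\phi$ such that $\phi_*[e]=\gamma[e]$ for each matrix unit $e\in A$ with $\gamma[e]\in\Sigma_{\rm oc}$. In particular, $\phi_*=\gamma$ if $\gamma$ is loc.*

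*Proof.* (a) Let $\phi$ be loc and put $p_i=\phi(e_{ii})$. Each $\phi(e_{ij})$ is a staircase, by taking adjoints when $i>j$. So for $L,N$ in the nest of $B$, the projections $\phi(e_{ij})N\phi(e_{ji})$ and $Lp_i$ are comparable. Conjugating by $\phi(e_{1i})$ shows that the projections
$$\phi(e_{1j})N\phi(e_{j1})\qquad(\text{all }j,\ \text{all }N)$$
form a single chain. Choose an orthonormal basis $(\xi_a)$ of the range of $p_1$ in which their ranges are spanned by initial segments. Then $\xi^i_a=\phi(e_{i1})\xi_a$ is a sorted basis for $p_i$, and (4) holds.

The atom containing $\xi^i_a$ depends only on $a$ and $[p_i]$. Thus, for two loc embeddings that agree on $K_0$, corresponding vectors lie in the same atom. Some unitary of $D_B$ therefore carries one orthonormal family to the other.

(b) The diagonal matrices $\gamma[e_{ii}]$ are nonnegative, and their sum $\gamma[1]$ is at most $[1]$ entrywise. Choose orthogonal projections $p_i\in D_B$ with $[p_i]=\gamma[e_{ii}]$.

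For $e_{ij}\in A$, choose a regular $w_{ij}\in B$ of class $\gamma[e_{ij}]$. Its ends have classes $[p_j]$ and $[p_i]$, because $\gamma$ commutes with $\pi_c,\pi_r$. After multiplying on each side by a unitary of $D_B$, we may assume $w_{ij}:p_j\to p_i$. In particular the $p_i$ have equal rank, which is nonzero since $\gamma\neq0$.

Define $\phi$ by (4). By Lemma 2(b), $\phi(e_{ij})\in B$ whenever $e_{ij}\in A$. Every rank one regular partial isometry of $A$ lies in some $D_Ae_{ij}D_A$, so its image is a staircase arrow. Thus $\phi$ is a loc embedding. If $w_{ij}$ is a staircase, then $[\phi(e_{ij})]=[w_{ij}]$ by Lemma 1. ∎

**Lemma 4.** *Let $A\to B\to C\to E$ be arbitrary embeddings, and let $\tau\in\{\mathrm{oc},\mathrm{op}\}$. If the compositions $A\to C$ and $B\to E$ have type $\tau$, then so does $A\to E$.*

*Proof.* Regard the embeddings as inclusions. Let $v\in A$ be a partial isometry of type $\tau$. It is an arrow for all four algebras, and it has type $\tau$ in $C$. By Lemma 1, we need only check its support in $E$.

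*The oc case.* Let $u$ be a staircase arrow for $B$ with the same ends as $v$. By Lemma 2(b), $u\in B$. So $u$ is oc in $B$, and therefore in $E$. Since $v$ is a staircase in $C$, Lemma 2(b) gives $v\preceq u$ in $C$, and hence in $E$. By Lemma 2(a), $v$ is a staircase in $E$.

*The op case.* As $v$ is a strict staircase in $C$, block multiplication gives $vCv^*\subseteq C$ and $v^*Cv\subseteq C$. Let $q_s$ and $M_{st}$ refer to $B$. Choose a minimal subset $S$ of the support of $v$ in $B$ such that
$$v\in\sum_{(s,t)\in S}D_CM_{st}D_C.$$

Suppose $S$ contains distinct points $(s,t),(s',t')$ with $s\le s'$ and $t\ge t'$. Then $M_{ss'}$ and $M_{t't}$ lie in $B\subseteq C$. Consequently
$$0\ne q_{s'}vM_{t't}v^*q_s\subseteq M_{s's}\cap C,\qquad 0\neq q_tv^*M_{ss'}vq_{t'}\subseteq M_{tt'}\cap C.$$
Since $C$ is a $D_B$-bimodule, it contains the whole blocks $M_{s's}$ and $M_{tt'}$. So $M_{ss'}$ and $M_{t't}$ lie in $D_C$, and
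$$M_{st}=M_{ss'}M_{s't'}M_{t't}\subseteq D_CM_{s't'}D_C.$$
This contradicts minimality.

Hence $S$ has strict staircase shape. A sum $u$ of matrix units, one from each block in $S$, is then op in $B$, and therefore in $E$. Since $v\in D_CuD_C\subseteq D_EuD_E$, the support of $v$ in $E$ is contained in that of $u$. ∎

## 4. Proof of Theorem A

The next statement holds for all four types. It is the lifting result that gives the four classifications of systems in [HP, Theorems 5.6–5.9].

**Proposition 5.** *Let $\mathcal A,\mathcal A'$ be $\tau$-systems. Suppose $\gamma_j:G(B_j)\to G(B_{j+1})$ are morphisms of type $\tau$ with $\gamma_{j+1}\gamma_j=(\beta_j)_*$. Then there is an intertwining $(\phi_j)$ of type $\tau$ with $(\phi_j)_*=\gamma_j$.*

*Proof.* Lemma 3(b) gives embeddings $\phi_j$ with $(\phi_j)_*=\gamma_j$, and these necessarily have type $\tau$. The embedding $\phi_{j+1}\phi_j$ induces $(\beta_j)_*$, so it is loc. By Lemma 3(a) it is inner conjugate to $\beta_j$. Replace $\phi_2,\phi_3,\dots$ in turn by inner conjugates so that $\phi_{j+1}\phi_j=\beta_j$. This does not change the induced morphisms. ∎

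*Proof of Theorem A.* An intertwining as in 2 induces isomorphisms as in 1 and 3.

**1 ⇒ 2.** Identify the two limits by the given isomorphism. By finite dimensionality we can choose $B_1\subseteq B_2\subseteq\cdots$ alternately from the two systems. By Lemma 4, each inclusion $B_j\subseteq B_{j+3}$ has type $\tau$. So $B_1\subseteq B_4\subseteq B_7\subseteq\cdots$ is an intertwining of type $\tau$ that induces the given isomorphism.

**3 ⇒ 2.** Let $\gamma$ be the given isomorphism. Since $G(A_k)$ is free of finite rank, the map that $\gamma$ induces on it factors through some $G(A'_m)$. For this factorization to be a morphism of type $\tau$, it must commute with $\pi_r,\pi_c$ on the generators and send each element of $\Sigma(A_k)$ and $\Sigma_\tau(A_k)$ into the corresponding scale. These are finitely many conditions. Each holds in the limit, so all hold once $m$ is large enough.

The same applies to $\gamma^{-1}$. Also, two homomorphisms from a finitely generated group that agree in the limit agree at all late stages. Choosing stages alternately therefore gives morphisms $\gamma_j$ as in Proposition 5 that induce $\gamma$. Apply that proposition. ∎

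## 5. Proof of Theorem B

The implications 3 ⇒ 2 ⇒ 1 and 3 ⇒ 4 are immediate.

### 4 ⇒ 3: the extra scale is redundant

As in Section 4, an isomorphism $\gamma$ of the invariants is induced by morphisms $\gamma_j$ with $\gamma_{j+1}\gamma_j=(\beta_j)_*$, now of no particular type. Let $\phi_j$ be the loc embedding constructed from $\gamma_j$ in Lemma 3(b).

Fix a matrix unit $e\in B_j$. That construction provides a regular $w\in B_{j+1}$ of class $\gamma_j[e]$ with the same ends as $\phi_j(e)$. Write $[w]$ as a sum of classes $[f]$ of matrix units of $B_{j+1}$. The nonnegative matrices $\gamma_{j+1}[f]$ add up to $[\beta_j(e)]$, so each has staircase support. Hence $\gamma_{j+1}[f]=[\phi_{j+1}(f)]$, and summing gives $[\phi_{j+1}(w)]=[\beta_j(e)]$. In particular $\phi_{j+1}(w)$ is a staircase.

By Lemma 2(b), $\phi_j(e)\preceq w$, and so $\phi_{j+1}\phi_j(e)\preceq\phi_{j+1}(w)$. By Lemma 2(a), both of these arrows are staircases. They have the same ends, so they have the same class. Therefore
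$$(\phi_{j+1})_*(\phi_j)_*=(\phi_{j+1})_*\gamma_j=(\beta_j)_*.$$

Proposition 5, applied to the morphisms $(\phi_j)_*$, gives a loc intertwining. Composing the first equality with $(\phi_{j+2})_*$ gives $(\beta_{j+1})_*(\phi_j)_*=(\beta_{j+1})_*\gamma_j$, so this intertwining induces $\gamma$.

If both systems have type $\tau\in\{\mathrm{oc},\mathrm{op}\}$, then the triple compositions in the intertwining have type $\tau$ by Lemma 4. Hence $\gamma$ and $\gamma^{-1}$ preserve $\Sigma_\tau$.

### 1 ⇒ 3: norm-closed limits

Identify both closures with one algebra $\mathfrak A$, and both generated C\*-algebras with $\mathfrak M$. Put $\mathfrak D=\mathfrak A\cap\mathfrak A^*$.

**Step 1: aligning the diagonals.** We first check the standard fact that $\mathfrak D=\overline{\bigcup D_{A_k}}$ (compare [P1, Chapter 4]). Let $x=x^*\in\mathfrak D$ and $\delta>0$. Choose $y\in A_k$ with $\|x-y\|<\delta$, and let $A_k$ act in dimension $d$. Then choose $b\in A_n$, $n>k$, with $\|x-b\|<\delta/d$.

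Write $A_k\to A_n$ in the form (4), and let $P_a\in D_{A_n}$ be the projection onto the span of $\xi_a^1,\dots,\xi_a^d$. Put $c=\sum_a P_abP_a\in A_n$. Since $y=\sum_a P_ayP_a$, we have $\|c-y\|<2\delta$. Also $\|c-c^*\|<2\delta/d$.

In the basis $(\xi^i_a)$, the operator $c$ is a direct sum of $d\times d$ matrices. Each nonzero entry of $c$ outside $D_{A_n}$ is also an entry of $c-c^*$, so deleting these entries changes $c$ by less than $2\delta$. Thus $\operatorname{dist}(x,D_{A_n})<5\delta$, which proves the fact. The same holds for $\mathcal A'$.

We now use Bratteli's theorem [B], in the form [Da, Theorem III.3.5]: *two dense increasing unions of finite dimensional C\*-subalgebras of a C\*-algebra are conjugate by a unitary in its unitization.* Conjugation by a unitary in the unitization of $\mathfrak D$ preserves $\mathfrak A$. So we may assume that $\bigcup D_{A_k}=\bigcup D_{A'_k}$.

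Put $\varepsilon=1/4$. By compactness, choose the $B_j$ alternately from the two systems so that $D_{B_j}\subseteq D_{B_{j+1}}$ and every contraction in $B_j$ is at distance less than $\varepsilon$ from a contraction in $B_{j+1}$.

**Step 2: a norm version of (3).** Let $B$ be any $B_j$. The corner $1_B\mathfrak M1_B$ is a unital limit of matrix algebras, so it has a tracial state. Hence subequivalence in $\mathfrak M$ of two projections of $M_B$ implies the corresponding inequality of ranks.

Let $u:p\to p'$ be a staircase arrow for $B$, and let $w\in\mathfrak M$ be any partial isometry with the same ends. For $L,N$ in the nest of $B$, with $L^\perp=1_B-L$, we claim that

$$\|L^\perp wN\|<1\ \Longrightarrow\ L^\perp uN=0. \tag{5}$$

Indeed, put $x=LwN$. Then $x^*x=Np-Nw^*L^\perp wN$ is invertible in $Np\,\mathfrak M\,Np$. Polar decomposition shows that $Np$ is subequivalent to $Lp'$. So $\operatorname{rank}Np\le\operatorname{rank}Lp'$, and (3) gives the claim.

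**Step 3: the embeddings.** The diagonal matrix units $e_{ii}$ of $B_j$ lie in $D_{B_{j+1}}$. They are equivalent in $\mathfrak M$, so they have equal rank in $M_{B_{j+1}}$. Define $\phi_j:M_{B_j}\to M_{B_{j+1}}$ by (4), with $p_i=e_{ii}$. Then (5) applies with $u=\phi_j(e)$ and $w=e$, for every matrix unit $e$ of $M_{B_j}$.

If $e\in B_j$, then $\|N^\perp eN\|<\varepsilon$ for all $N$ in the nest of $B_{j+1}$. By (5), $\phi_j(e)\in B_{j+1}$. So $\phi_j$ is a loc embedding. On $K_0$ it agrees with the inclusion $D_{B_j}\subseteq D_{B_{j+1}}$, and hence $\phi_{j+1}\phi_j$ agrees with $\beta_j$ on $K_0$.

**Step 4: $\phi_{j+1}\phi_j$ is loc.** Let $e$ be a matrix unit of $M_{B_j}$. Let $f=\eta\xi^*$ be a matrix unit of $M_{B_{j+1}}$ whose block $(s,t)$ lies in the support of $\phi_j(e)$. By (5), $\|N_{s-1}^\perp eN_t\|=1$.

Since $e$ or $e^*$ lies in $B_j$, there is a contraction $y\in M_{B_{j+1}}$ with $\|y-e\|<\varepsilon$. Choose unit vectors $\eta_0$ in the range of $N_{s-1}^\perp$ and $\xi_0$ in the range of $N_t$ with $\lambda=\eta_0^*y\xi_0\in(1-\varepsilon,1]$. The contractions $a=\eta\eta_0^*$ and $b=\xi_0\xi^*$ lie in $B_{j+1}$ and satisfy $ayb=\lambda f$. Hence $\|f-aeb\|<2\varepsilon$. Approximating $a,b$ by contractions $a',b'\in B_{j+2}$ gives
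$$\|f-a'eb'\|<4\varepsilon=1.$$

Now suppose that $L^\perp eN=0$, where $L,N$ belong to the nest of $B_{j+2}$. Then $L^\perp a'eb'N=0$, so $\|L^\perp fN\|<1$. By (5), $L^\perp\phi_{j+1}(f)N=0$. Since $\phi_j(e)$ is a linear combination of such $f$,
$$L^\perp eN=0\ \Longrightarrow\ L^\perp\phi_{j+1}\phi_j(e)N=0.$$
The same holds for $e^*$. As $e$ is a staircase in $B_{j+2}$, criterion (1) shows that $\phi_{j+1}\phi_j(e)$ is a staircase.

Thus $\phi_{j+1}\phi_j$ is loc, and by Lemma 3(a) it is inner conjugate to $\beta_j$. Proposition 5, applied to the morphisms $(\phi_j)_*$, gives the required intertwining. ∎
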